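# POLYNOMIAL ERGODICITY OF THE ADAM ALGORITHM UNDER HEAVY-TAILED NOISE

Claude

*Autonomous unpublished manuscript*

We determine how heavy-tailed gradient noise affects the long-run law of the Adam algorithm, for smooth losses that are strongly convex at large distances. When the memory parameters satisfy $\beta_1^2>\beta_2$, we give necessary and sufficient conditions for the existence of an invariant distribution and for the finiteness of its moments. For regularly varying noise, we find the exact order of its tail and of the rate of convergence; both are polynomial, with one explicit exponent. When $\beta_1^2\le\beta_2$, the same noise leads to exponential moments and a geometric rate.

**1. Introduction.** We study the Markov chain $X_n=(\theta_n,m_n,v_n)$ generated by the Adam algorithm [12] with a constant step size. Given a noisy evaluation $g_n$ of the gradient of a loss $f:\mathbb R^d\to\mathbb R$ at $\theta_{n-1}$, the algorithm sets

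$$
\begin{aligned}
m_n&=\beta_1m_{n-1}+(1-\beta_1)g_n,\qquad v_n=\beta_2v_{n-1}+(1-\beta_2)g_n^2,\\
\theta_n&=\theta_{n-1}-\alpha\,\frac{m_n}{\varepsilon+\sqrt{v_n}},
\end{aligned}\tag{1}
$$

all operations being coordinatewise. Gradient noise is often reported to be heavy tailed [19, 21], and the division by $\sqrt{v_n}$ is commonly thought to protect the iterates from outliers. We ask for which $(\beta_1,\beta_2)$ this is true in the long run, and what remains of the outliers when it is not.

The answer changes on the curve $\beta_1^2=\beta_2$. If $\beta_1^2>\beta_2$, then $\sqrt{v_n}$ forgets an outlier faster than $m_n$ does, and the steps grow geometrically until the gradient of the loss stops them. We prove that an outlier of size $z$ sends the iterate to a distance of order $z^b$, where

$$b=\frac{\log(\beta_1/\sqrt{\beta_2})}{\log(\beta_1/\beta_2)}\in(0,1/2),\tag{2}$$

and that the iterate comes back at bounded average speed. As a result, noise with tail $z^{-\kappa}$, $\kappa>b$, produces a stationary tail of order $y^{1-\kappa/b}$, and the distance to equilibrium at time $n$ is of order $n^{1-\kappa/b}$. The exponent does not depend on the dimension, the step size or the loss within our class. If $\beta_1^2\le\beta_2$, no power tail survives in the iterates.

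The remainder of this section contains the assumptions, the facts on Markov chains that we use, and a review of earlier work. The results are stated in Section 2, illustrated in Section 3 and proved in Section 4.

1.1. *Definitions and assumptions.* The parameters $\alpha>0$, $\varepsilon>0$, $\beta_1\in[0,1)$ and $\beta_2\in(0,1)$ are arbitrary. We omit the bias-correction factors of [12], which tend to one, so that the chain is time homogeneous. The Euclidean norm is $\|\cdot\|$, and $|\cdot|$ acts coordinatewise on vectors. The following assumptions are in force throughout.

A1. $f$ is continuously differentiable, and there exist $L,\mu>0$ and $K_0\ge0$ such that, for all $\theta,\theta'$,

$$
\begin{gathered}
\|\nabla f(\theta)-\nabla f(\theta')\|\le L\|\theta-\theta'\|,\\
\langle\nabla f(\theta)-\nabla f(\theta'),\theta-\theta'\rangle\ge\mu\|\theta-\theta'\|^2-K_0 .
\end{gathered}
$$

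A2. $g_n=\nabla f(\theta_{n-1})+\sigma(\theta_{n-1})\zeta_n$. The matrix function $\sigma$ is Borel, and $c_\sigma\|y\|\le\|\sigma(\theta)y\|\le\|y\|$ for some $c_\sigma>0$ and all $\theta,y$. The $\zeta_n$ are independent copies of a random vector $\zeta$ whose density is bounded away from zero on compact sets. Moreover, $\mathbb E\|\zeta\|^{\kappa_0}<\infty$ for some $\kappa_0>0$.

Under A1 the loss may have many local minima. Under A2 the noise need not be centered or integrable.

The state space is $\mathcal X=\mathbb R^d\times\mathbb R^d\times[0,\infty)^d$. We write $P$ for the transition kernel and $\mathbb P_x$, $\mathbb E_x$ for the chain started at $x$. For a signed measure $\nu$ and a function $V\ge1$, set $\|\nu\|_V=\sup_{|\varphi|\le V}|\nu(\varphi)|$. The choice $V=1$ defines $\|\nu\|_{\rm TV}$. The notation $A\asymp B$ means that $A/B$ stays between two positive constants for large values of the argument.

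1.2. *Return times and rates of convergence.* Let $\tau_{\mathcal C}=\inf\{n\ge1:X_n\in\mathcal C\}$. Any invariant probability $\pi$ satisfies, for all Borel sets $A$ and $\mathcal C$,

$$\pi(A)\ge\int_{\mathcal C}\pi(dx)\,\mathbb E_x\Big[\sum_{n=0}^{\tau_{\mathcal C}-1}\mathbb 1_A(X_n)\Big],\tag{3}$$

as one sees by decomposing according to the last visit to $\mathcal C$. Suppose now that the chain is irreducible and aperiodic and that $\mathcal C$ is small, in the sense of [14]. We use three known results.

R1. If $\mathbb E_x[\tau_{\mathcal C}]$ is finite for all $x$ and bounded on $\mathcal C$, there is a unique invariant probability $\pi$, equality holds in (3), and $\|P^n(x,\cdot)-\pi\|_{\rm TV}\to0$ for all $x$ ([14], Chapters 10 and 13).

R2. Let $s\ge0$, $V\ge1$ and $G(x)=\mathbb E_x[\sum_{n<\tau_{\mathcal C}}(n+1)^sV(X_n)]$. If $G$ is finite everywhere and bounded on $\mathcal C$, then $n^s\|P^n(x,\cdot)-\pi\|_V\to0$ for all $x$. In addition, for some constant $C$,

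$$\sum_{n\ge0}(n+1)^s\|P^n(x,\cdot)-P^n(x',\cdot)\|_{\rm TV}\le C\{G(x)+G(x')\}\tag{4}$$

([20], Theorem 2.1 and Section 4; [6], Chapter 17).

R3. If, for some $\delta>0$, $\mathbb E_x[e^{\delta\tau_{\mathcal C}}]$ is finite for all $x$ and bounded on $\mathcal C$, there is $\varrho<1$ such that $\|P^n(x,\cdot)-\pi\|_{\rm TV}=O(\varrho^n)$ for all $x$ ([14], Theorem 15.4.1).

1.3. *Earlier work.* Stochastic gradient descent with a constant step has been analyzed as a Markov chain in [5]. Power tails in the stationary laws of stochastic optimizers are studied in [9, 10], where they arise from multiplicative noise.

Less is known about the long-run behavior of Adam. Barakat and Bianchi [1] describe it for small constant steps under a tightness hypothesis, which they note may be hard to verify. Dereich, Graeber, Jentzen and Riekert [4] single out boundedness of the iterates as an open problem and solve it for a class of quadratic losses. Dereich, Do and Jentzen [3] treat strongly convex losses with compactly supported data. The closest work on invariant laws is that of Nyström [16], which concerns a diffusion modeled on Adam rather than the recursion (1). The studies of Adam under heavy-tailed noise in [13, 17, 23] bound the optimization error over a finite horizon.

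The condition $\beta_1^2<\beta_2$, which makes the steps bounded, appears in many analyses, for instance [3, 4, 18, 22]. To our knowledge, it has remained open whether this condition matters for the stationary law, and what that law looks like under heavy-tailed noise when the condition fails. We answer both questions under A1 and A2.

**2. Statements of the results.** The main theorem concerns the region $\beta_1^2>\beta_2$.

THEOREM 1. *Assume $\beta_1^2>\beta_2$, and define $b$ by* (2).

(i) *An invariant probability $\pi$ exists if and only if $\mathbb E\|\zeta\|^b<\infty$. It is then unique, and $\|P^n(x,\cdot)-\pi\|_{\rm TV}\to0$ for all $x$.*

(ii) *Suppose that $\pi$ exists, and let $s>0$. Then $\pi(\|\theta\|^s)<\infty$ if and only if $\mathbb E\|\zeta\|^{b(1+s)}<\infty$. In that case, for all $0\le t\le s$ and all $x$,*

$$\lim_{n\to\infty}n^{s-t}\,\|P^n(x,\cdot)-\pi\|_{(1+\|\theta\|)^t}=0.\tag{5}$$

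(iii) *If $z\mapsto\mathbb P(\|\zeta\|>z)$ is regularly varying with index $-\kappa$, $\kappa>b$, then*

$$\pi(\|\theta\|>y)\asymp y\,\mathbb P(\|\zeta\|>y^{1/b}),\tag{6}$$

*and, for every $x$,*

$$\|P^n(x,\cdot)-\pi\|_{\rm TV}\asymp n\,\mathbb P(\|\zeta\|>n^{1/b}).\tag{7}$$

The proof is in Section 4. The value of $b$ can be guessed as follows. At time $k$ after an outlier of size $z$, the quantities $m$ and $\sqrt v$ are of order $\beta_1^kz$ and $\beta_2^{k/2}z$. The step, the displacement and the true gradient are therefore all of order $(\beta_1/\sqrt{\beta_2})^k$. The growth ends when the true gradient catches up with $\sqrt v$, that is, when $(\beta_1/\beta_2)^k\approx z$. The displacement is then $z^b$.

Two difficulties stand between this computation and a proof. The algorithm normalizes each coordinate separately, and a coordinate can move far while its own partial derivative stays small. Also, later outliers can cancel the gradient that should slow it down. Lemma 9 deals with both, by a pigeonhole argument over groups of $d+1$ consecutive steps. It yields a pathwise bound on the length of the trajectory by a sum of independent variables (Proposition 10). We use this bound for the upper and the lower estimates alike.

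The same method covers the remaining parameters, including the boundary curve.

THEOREM 2. *Assume $\beta_1^2\le\beta_2$. There is a unique invariant probability $\pi$, and there exist $\delta>0$ and $\varrho<1$ such that $\pi(e^{\delta\|\theta\|})<\infty$ and $\|P^n(x,\cdot)-\pi\|_{\rm TV}=O(\varrho^n)$ for all $x$.*

Since $b<1/2$, the two theorems give the following dichotomy.

COROLLARY 3. *Suppose that the tail of $\|\zeta\|$ is regularly varying with index $-\kappa\le-1/2$. Then the chain converges in total variation to a unique invariant probability $\pi$, for every choice of the parameters. The following are equivalent:* (a) *$\beta_1^2\le\beta_2$;* (b) *the convergence is geometric;* (c) *all moments of $\|\theta\|$ under $\pi$ are finite.*

REMARK 4. Theorem 1(ii) has the form of the Kiefer–Wolfowitz theorem [11] for a single-server queue, with $\|\zeta\|^b$ as the service time and $\|\theta\|$ as the workload. One moment is lost because an excursion of height $y$ lasts for a time of order $y$.

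REMARK 5. The second inequality of A1 is used for general $\theta'$ only in Lemma 9. Theorem 2 needs it only for $\theta'=0$.

REMARK 6. Assumption A2 excludes noise whose scale grows with $\|\theta\|$, as in least squares with random design. The exponents above are exact, but we do not identify the constants in (6) and (7).

**3. Examples.**

3.1. *Quadratic loss with stable noise.* Let $f(\theta)=\|\theta\|^2/2$, let $\sigma$ be the identity, and let $\zeta$ be isotropic $\kappa$-stable with $0<\kappa<2$. Then $\mathbb P(\|\zeta\|>z)\asymp z^{-\kappa}$. Plain gradient descent with $0<\alpha<2$ is an autoregression whose invariant law is again $\kappa$-stable.

For Adam with $\beta_1^2>\beta_2$, an invariant law exists exactly when $\kappa>b$. With $\kappa=3/2$ we obtain the following values, rounded.

| $(\beta_1,\beta_2)$ | $b$ | Stationary tail | Distance to equilibrium |
|---|---|---|---|
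| $(0.9,\ 0.95)$ | – | at most exponential | geometric |
| $(0.99,\ 0.95)$ | $0.378$ | $y^{-2.97}$ | $n^{-2.97}$ |
| $(0.999,\ 0.95)$ | $0.490$ | $y^{-2.06}$ | $n^{-2.06}$ |

3.2. *Penalized nonconvex losses.* Let $f(\theta)=f_0(\theta)+\mu\|\theta\|^2$, where $\nabla f_0$ is bounded and Lipschitz. Then A1 holds. Let $\zeta$ have a Student distribution with $\kappa>1$ degrees of freedom, and assume $\beta_1^2>\beta_2$.

Since $f$ grows quadratically, Theorem 1(ii) shows that the stationary mean loss is finite if and only if $\kappa>3b$. In that case,

$$\mathbb E_x[f(\theta_n)]-\pi(f)=o(n^{-t})\qquad\text{for all }t<\kappa/b-3 .$$

We have $b>1/3$ exactly when $\beta_1^4>\beta_2$. In that region, centered and integrable noise can make the stationary mean loss infinite.

**4. Proofs of Section 2.** The letters $c$ and $C$ denote positive constants that may change from line to line. They may depend on the model and on the integer $r$ introduced below. Unless indicated, they do not depend on time, on the starting point, or on the thresholds $T$, $M$, $R$.

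Set $\gamma=\sqrt{\beta_2}$, $\lambda=\beta_1/\gamma$ and $\beta=\beta_1\vee\gamma$. When $\lambda>1$, (2) gives

$$\beta_1=\lambda^{2-1/b},\qquad\gamma=\lambda^{1-1/b}.\tag{8}$$

If $\lambda>1$, put $J(z)=z^b$ and $\rho=\beta_1^{(3-5b)/(3-4b)}$. If $\lambda\le1$, put $J(z)=\log(2+z)$ and $\rho=(1+\beta)/2$. In both cases $\beta<\rho<1$.

4.1. *Small sets.* We use the control method of [14], Chapter 7.

LEMMA 7. *The chain is irreducible and aperiodic, and all compact sets are small.*

PROOF. Let $\Phi_n(x,g)$ be the state obtained from $x$ by feeding the inputs $g=(g_1,\dots,g_n)$ into (1). This map is continuous and acts separately on each coordinate. By A2, the inputs have a joint density under $\mathbb P_x$ that is bounded away from zero on compact sets of pairs $(x,g)$.

Take first $d=1$, $x=0$ and $n=3$. The linear forms $m_3$ and $m_1+m_2+m_3$ of $g$ are independent, and $v_3$ is a positive definite quadratic form. Hence there is $y\in\mathbb R^3$, with $y_1\ne0$, at which their three gradients are independent. As $t\downarrow0$, the gradient of $\theta_3$ at $ty$ tends to that of $-(\alpha/\varepsilon)(m_1+m_2+m_3)$, because $m_k,v_k\to0$ and the gradients of $\sqrt{v_k}$ stay bounded. So $\Phi_3(0,\cdot)$ has an invertible derivative at $ty$ for small $t>0$.

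For general $d$, use this input in each coordinate. The derivative in $g$ is jointly continuous in $(x,g)$ nearby. The inverse function theorem with a parameter gives an open neighborhood $O$ of $0$ in $\mathcal X$ and a ball $\mathcal B$ such that

$$P^3(x,\cdot)\ge c\,\mathrm{Leb}(\cdot\cap\mathcal B),\qquad x\in O.$$

Let $A(x)$ be the closure of the set of states reachable from $x$. By continuity, $x'\in A(x)$ implies $A(x')\subset A(x)$. With zero inputs, the state converges to a point $(\theta,0,0)$. From such a point, one input $g$ followed by zeros moves coordinate $i$ of $\theta$, in the limit, by

$$-\alpha\sum_{k\ge0}\frac{(1-\beta_1)\beta_1^kg_i}{\varepsilon+\sqrt{1-\beta_2}\,\gamma^k|g_i|}.$$

This function of $g_i$ is continuous, odd and not identically zero, so its range contains a neighborhood of $0$. Repeating the operation shows that $0\in A(x)$ for every $x$.

Under zero inputs, a small enough neighborhood of $0$ stays in $O$ forever. Let $K$ be compact. By a finite covering, for each sufficiently large $n$ every point of $K$ can be steered into $O$ in exactly $n$ steps. Continuity and compactness then give $\inf_{x\in K}P^n(x,O)>0$. Thus $P^{n+3}(x,\cdot)\ge c_{K,n}\mathrm{Leb}(\cdot\cap\mathcal B)$ on $K$ for all large $n$, which proves the three claims. □

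4.2. *Pathwise bounds on the steps.* For $n\ge0$, set

$$w_n=\sqrt{v_n},\qquad u_n=\frac{m_n}{\varepsilon+w_n},\qquad U_n=\|u_n\|.$$

For $n\ge1$, set $a_n=\nabla f(\theta_{n-1})$ and $Z_n=\|\zeta_n\|$, and let $a_0=a_1$. Then $\|g_n-a_n\|\le Z_n$ and $\|a_{n+1}-a_n\|\le L\alpha U_n$. With $C_0=(1-\beta_2)^{-1/2}$, the recursion for $v_n$ gives

$$w_{n-\ell,i}\le\gamma^{-\ell}w_{n,i}\quad(0\le\ell\le n),\qquad|g_{n-\ell,i}|\le C_0\gamma^{-\ell}w_{n,i}\quad(0\le\ell<n).\tag{9}$$

We measure how well the algorithm tracks the gradient by

$$D_n=\|m_n-a_n\|+\big\|w_n-|a_n|\big\|.$$

The quantity $h(x)=1+D_0$ is a continuous function of the starting point. Finally, let $H_0=h(x)$ and $H_n=\rho H_{n-1}+Z_n$.

LEMMA 8. *For $n\ge1$,*

$$U_n\le\lambda U_{n-1}+C.\tag{10}$$

*For $0\le\ell\le n$ and every $i$, with $\Lambda_\ell=1+\lambda+\dots+\lambda^\ell$,*

$$|u_{n,i}|\le C_0\Lambda_\ell+\frac{\beta_1^\ell D_{n-\ell}}{\varepsilon+w_{n,i}}.\tag{11}$$

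*For $n\ge0$,*

$$D_n+U_n\le C(1+H_n).\tag{12}$$

PROOF. Inequality (10) follows from $\varepsilon+w_{n,i}\ge\gamma(\varepsilon+w_{n-1,i})$ and $|g_{n,i}|\le C_0w_{n,i}$. For (11), apply (9) to

$$|m_{n,i}|\le\beta_1^\ell(w_{n-\ell,i}+D_{n-\ell})+\sum_{k=0}^{\ell-1}\beta_1^k|g_{n-k,i}|.$$

Taking $\ell=0$ gives $U_n\le C(1+D_n)$, so it remains to bound $D_n$.

We have $m_n-a_n=\beta_1(m_{n-1}-a_n)+(1-\beta_1)(g_n-a_n)$. Also, $w_{n,i}$ and $|a_{n,i}|$ are the lengths of the planar vectors $(\gamma w_{n-1,i},\sqrt{1-\beta_2}\,g_{n,i})$ and $(\gamma|a_{n,i}|,\sqrt{1-\beta_2}\,a_{n,i})$. The triangle inequality therefore yields

$$D_n\le\beta D_{n-1}+2L\alpha U_{n-1}+2Z_n.\tag{13}$$

Fix $\ell$ such that $2L\alpha\sqrt d\,\varepsilon^{-1}(\beta_1/\rho)^\ell\le\rho-\beta$. We show that $D_n\le A(1+H_n)$ for a large constant $A$. For $n\le\ell$, this follows by iterating $D_n\le C(1+D_{n-1}+Z_n)$.

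For $n>\ell$, we argue by induction. Bound $U_{n-1}$ in (13) by (11), and use $1+H_{n-1-\ell}\le\rho^{-\ell}(1+H_{n-1})$. This gives

$$D_n\le\rho A(1+H_{n-1})+C+2Z_n,$$

with $C$ independent of $A$. The right-hand side is at most $A(1+H_n)$ when $A\ge2\vee(C/(1-\rho))$. □

Fix an integer $r\ge2$ with $\kappa_0r>2$, and let $W=r(d+1)$. Split each block $I_j=\{(j-1)W+1,\dots,jW\}$ into $r$ groups of $d+1$ consecutive indices. If $\lambda>1$, set

$$N_j=\min_{\text{groups }\Gamma\subset I_j}\ \max_{k\in\Gamma}Z_k ,$$

and if $\lambda\le1$, set $N_j=0$. By independence of the groups, $\mathbb P(N_j>y)\le Cy^{-\kappa_0r}$. The variables

$$Y_j=N_j+\sum_{k\in I_j}J(Z_k),\qquad j\ge1,$$

are independent and identically distributed.

The next lemma traces a large step back to a much larger tracking error.

LEMMA 9. *Let $\lambda>1$. There is $C_1\ge1$ with the following property. If $n\ge W$ and $U_n\ge C_1(1+N_{\lfloor n/W\rfloor})$, there exist integers $k\ge1$ and $\ell\ge0$, with $n-2W<k\le n$, such that*

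$$c\lambda^\ell\le U_n\le C\lambda^\ell,\qquad U_n^2\le C\beta_1^{\ell\wedge k}D_{k-(\ell\wedge k)}.\tag{14}$$

*Consequently, for all $n\ge W$,*

$$U_n\le C\big(1+N_{\lfloor n/W\rfloor}+\sqrt{H_n}\big).\tag{15}$$

PROOF. Write $S=U_n$ and $I=I_{\lfloor n/W\rfloor}\subset(n-2W,n]$. We take $C_1$ large; the constants $c$ and $c_1$ below do not depend on it. By (10), $U_k\ge cS$ for every $k\in I$. Applying A1 to $\theta_k$ and $\theta_{k-1}$, we get

$$-\langle a_{k+1}-a_k,u_k\rangle\ge\mu\alpha U_k^2-K_0/\alpha\ge\mu\alpha U_k^2/2 .$$

Some coordinate $i=i(k)$ thus satisfies $|a_{k+1,i}-a_{k,i}|\,|u_{k,i}|\ge\mu\alpha U_k^2/(2d)$. The two factors are at most $L\alpha U_k$ and $U_k$, respectively. Hence

$$|a_{k+1,i}-a_{k,i}|\ge c_1S,\qquad|u_{k,i}|\ge c_1S .$$

Choose a group of $I$ on which all the $Z_k$ are at most $S/C_1$. It has $d+1$ elements, so it contains $k'<k$ with $i(k')=i(k)=:i$. Both $k'$ and $k'+1$ lie in the group, and therefore

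$$|g_{k'+1,i}-g_{k',i}|\ge c_1S-2S/C_1\ge c_1S/2 .$$

These two indices also lie in $[k-d,k]$, so (9) gives $w_{k,i}\ge cS$. At time $k$, coordinate $i$ thus has both a large step and a large denominator.

Let $\ell\ge0$ be the largest integer with $C_0\Lambda_\ell\le c_1S/2$. Then $c\lambda^\ell\le S\le C\lambda^\ell$. Inequality (11) at time $k$, with lag $\ell\wedge k$, gives

$$\frac{c_1S}{2}\le\frac{\beta_1^{\ell\wedge k}D_{k-(\ell\wedge k)}}{cS},$$

which proves (14). By (12) and $\beta_1<\rho$, the numerator is at most $C(1+H_k)\le C(1+H_n)$. This proves (15), which is trivial when $U_n<C_1(1+N_{\lfloor n/W\rfloor})$. □

PROPOSITION 10. *For every $T>0$, there exist finite $M=M(T)$ and $R=R(T)$ such that, for all $x$ and $j\ge1$,*

$$\sum_{n=1}^{jW}\mathbb 1_{H_n>R}\le C\Big\{h(x)+\sum_{l=1}^jY_l\mathbb 1_{Y_l>T}\Big\},\tag{16}$$

$$\sum_{n=1}^{jW}U_n\mathbb 1_{U_n>M}\le C\Big\{h(x)+\sum_{l=1}^jY_l\mathbb 1_{Y_l>T}\Big\}.\tag{17}$$

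*In particular, taking $T=1$,*

$$\sum_{n=1}^{jW}U_n\le C\Big\{h(x)+\sum_{l=1}^j(1+Y_l)\Big\}.\tag{18}$$

PROOF. Choose $T_1\ge1$ with $J(T_1)\ge T$. It suffices to bound the left-hand sides of (16) and (17) by $C\Sigma$, where

$$\Sigma=h(x)+\sum_{k=1}^{jW}J(Z_k)\mathbb 1_{Z_k>T_1}.$$

Set $R=2T_1/(1-\rho)$ and

$$\widetilde H_n=\rho^nh(x)+\sum_{k=1}^n\rho^{n-k}Z_k\mathbb 1_{Z_k>T_1}.$$

Since $H_n\le R/2+\widetilde H_n$, the inequality $H_n>R$ implies $\widetilde H_n\ge H_n/2\ge1$. The function $\phi(y)=1\wedge y$ is subadditive, and

$$\sum_{l\ge0}\phi(\rho^ly)\le C\log(2+y),\qquad\sum_{l\ge0}l\,\phi(\rho^ly)\le C\log^2(2+y).\tag{19}$$

As $\log(2+z)\le CJ(z)$ for $z\ge1$, we obtain $\sum_{n\le jW}\phi(\widetilde H_n)\le C\Sigma$. This proves (16).

*Proof of* (17) *for $\lambda>1$.* By (10) and (12) at time $0$, the indices $n<W$ contribute at most $Ch(x)$. Take $M\ge2C_1(1+T)$. If $M<U_n<C_1(1+N_{\lfloor n/W\rfloor})$, then $N_{\lfloor n/W\rfloor}>1\vee T$. These indices contribute at most $2C_1W\sum_{l\le j}Y_l\mathbb 1_{Y_l>T}$, which is allowed in (17).

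For each remaining $n$ with $U_n>M$, Lemma 9 provides a pair $(k,\ell)$. If $\ell>k$, then $U_n\le U_n^2\le C\beta_1^nh(x)$, and these terms sum to at most $Ch(x)$.

If $\ell\le k$, put $t=k-\ell$. By (8), (12) and (14),

$$\lambda^{\ell/b}=\lambda^{2\ell}\beta_1^{-\ell}\le CD_t\le C(1+H_t).$$

Since $\lambda^\ell\ge cM$, we can choose $M$ so large that this forces $H_t>R$. Then $\lambda^\ell\le C\widetilde H_t^{\,b}$. At most $2W$ values of $n$ lead to the same pair $(t,\ell)$. These indices therefore contribute at most

$$C\sum_{t=0}^{jW}\ \sum_{\ell:\ \lambda^\ell\le C\widetilde H_t^{\,b}}\lambda^\ell\le C\sum_{t=0}^{jW}\widetilde H_t^{\,b}\le C\Sigma .$$

The last step uses the subadditivity of $y\mapsto y^b$.

*Proof of* (17) *for $\lambda\le1$.* Expand $m_n$ in terms of $m_0$ and $g_1,\dots,g_n$. Since $|m_{0,i}|\le w_{0,i}+D_0$, the initial term contributes at most $1+C\rho^nh(x)$ to $|u_{n,i}|$. By (9), each ratio $\beta_1^{n-k}|g_{k,i}|/(\varepsilon+w_{n,i})$ is at most $C_0$. Comparing $g_k$ with $g_n$ gives also

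$$|g_{k,i}|\le C_0w_{n,i}+Z_n+Z_k+L\alpha\sum_{t=k}^{n-1}U_t .$$

Together these bounds yield

$$U_n\le C+C\rho^nh(x)+C\sum_{k=1}^n\Big\{\phi(\rho^{n-k}Z_n)+\phi(\rho^{n-k}Z_k)+\sum_{t=k}^{n-1}\phi(\rho^{n-k}U_t)\Big\}.$$

By (19), the constant and the terms in which the variable $Z_n$, $Z_k$ or $U_t$ is at most $M$ add up to at most $C\log^2(2+M)$. Choose $M\ge T_1$ so that this is at most $M/2$. Summing over those $n\le jW$ with $U_n>M$, and using (19) again, we find

$$\frac12\sum_{n=1}^{jW}U_n\mathbb 1_{U_n>M}\le C\Sigma+C\sum_{t=1}^{jW}\log^2(2+U_t)\mathbb 1_{U_t>M}.$$

For large $M$, we have $C\log^2(2+y)\le y/4$ for all $y>M$. The last sum is then absorbed in the left-hand side. □

4.3. *Upper bounds on excursions.* By A1, $\langle\nabla f(\theta),\theta\rangle\ge\mu\|\theta\|^2/2$ for large $\|\theta\|$, and $\|\nabla f(\theta)\|\le C(1+\|\theta\|)$. It follows that

$$\Psi=(1+f-\inf f)^{1/2}$$

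is Lipschitz and satisfies $c(1+\|\theta\|)\le\Psi(\theta)\le C(1+\|\theta\|)$.

LEMMA 11. *There is $c_0>0$ such that, for every $R$, some compact set $\mathcal C\subset\mathcal X$ has the following property. For any starting point and any $n\ge1$, if $H_n\le R$ and $X_n\notin\mathcal C$, then $\Psi(\theta_n)\le\Psi(\theta_{n-1})-c_0$.*

PROOF. By (12), $H_n\le R$ implies $D_n+U_n\le B:=C(1+R)$. If $|a_{n,i}|\ge2(B+\varepsilon)$, then $m_{n,i}$ has the sign of $a_{n,i}$, $|m_{n,i}|\ge|a_{n,i}|/2$ and $\varepsilon+w_{n,i}\le3|a_{n,i}|/2$. Hence $a_{n,i}u_{n,i}\ge|a_{n,i}|/3$. For the other coordinates, $a_{n,i}$ and $u_{n,i}$ are bounded in terms of $R$. Therefore

$$f(\theta_n)-f(\theta_{n-1})\le-\alpha\langle a_n,u_n\rangle+\tfrac12L\alpha^2U_n^2\le-\tfrac\alpha3\|a_n\|+C_R .$$

For $\|\theta_{n-1}\|$ larger than some $R'$, the right-hand side is at most $-2c_0\Psi(\theta_{n-1})$, with $c_0$ independent of $R$. Concavity of the square root gives the stated decrease. If $\|\theta_{n-1}\|\le R'$, the bounds on $D_n$ and $U_n$ place $X_n$ in a compact set depending only on $R$. □

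We also need a classical truncation estimate of Fuk–Nagaev type [15].

LEMMA 12. *Let $\eta_j\ge0$ be independent and identically distributed, with $\mathbb E\eta_1^p<\infty$ for some $p\in(1,2]$. Let $q>0$ and $\delta=(p-1)/q$. For every $t>0$,*

$$\mathbb P\Big(\sum_{j=1}^n\eta_j\mathbb 1_{\eta_j\le\delta tn}\ge(\mathbb E\eta_1+t)n\Big)=O(n^{-q}).$$

PROOF. The summands lie in $[0,y]$ with $y=\delta tn$, and their second moments add up to at most $v=ny^{2-p}\mathbb E\eta_1^p$. Bennett's inequality ([2], Theorem 2.9) bounds the probability by $(ev/(tny))^{tn/y}=O(n^{(1-p)/\delta})$. □

PROPOSITION 13. *Assume $\mathbb EJ(\|\zeta\|)<\infty$. There is a compact set $\mathcal C$ such that*

$$\Xi=\tau_{\mathcal C}+\max_{0\le n<\tau_{\mathcal C}}(1+\|\theta_n\|)$$

*has the following properties, for every compact set $K$.*

(i) $\sup_{x\in K}\mathbb E_x[\Xi]<\infty$.

(ii) *If $\mathbb EY_1^p<\infty$ for some $p>1$, then for each $q>0$ there is $\delta>0$ such that*

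$$\sup_{x\in K}\mathbb P_x(\Xi>y)\le C_{K,q}\{\mathbb P(Y_1>\delta y)+y^{-q}\},\qquad y\ge1 .$$

(iii) *If $\lambda\le1$, then $\sup_{x\in K}\mathbb E_x[e^{\delta\Xi}]<\infty$ for some $\delta>0$ independent of $K$.*

PROOF. Given $T$ and $T'$, take $M=M(T)$ and $R=R(T')$ from Proposition 10, and then $\mathcal C$ from Lemma 11. Since $\Psi$ is Lipschitz, for $n<\tau_{\mathcal C}$ we have

$$\Psi(\theta_n)\le\Psi(\theta_0)-c_0n+C\sum_{k=1}^n(1+U_k)\mathbb 1_{H_k>R}.$$

Each summand is at most $(1+M)\mathbb 1_{H_k>R}+U_k\mathbb 1_{U_k>M}$. By (16) and (17), for $x\in K$ and $n<\tau_{\mathcal C}$,

$$\Psi(\theta_n)\le B-c_0n+\sum_{j=1}^{\lceil n/W\rceil}\eta_j,\qquad\eta_j=CY_j\{\mathbb 1_{Y_j>T}+(1+M)\mathbb 1_{Y_j>T'}\},\tag{20}$$

where $B$ depends on $K$ and $M$. As $\mathbb EY_1<\infty$, we can choose first $T$ and then $T'$ so that $\mathbb E\eta_1\le c_0W/2$. These choices do not depend on $K$, and they fix $\mathcal C$.

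Let

$$Q=\inf\{j\ge1:\eta_1+\dots+\eta_j\le c_0Wj-B\}.$$

The increments $c_0W-\eta_j$ are bounded above and have positive mean, so Wald's identity gives $\mathbb EQ<\infty$. Since $\Psi>0$, inequality (20) cannot hold at $n=WQ$. Thus $\tau_{\mathcal C}\le WQ$. For $n<\tau_{\mathcal C}$, (20) then gives $\Psi(\theta_n)\le B+\eta_1+\dots+\eta_Q\le c_0WQ$. Hence $\Xi\le CQ$, which proves (i).

The event $\{Q\ge j\}$ is independent of $\eta_j$. Consequently, for any $\delta'>0$,

$$\mathbb P(Q>n)\le\mathbb E[Q]\,\mathbb P(\eta_1>\delta'n)+\mathbb P\Big(\sum_{j=1}^n\eta_j\mathbb 1_{\eta_j\le\delta'n}>c_0Wn-B\Big).$$

Lemma 12 with $t=c_0W/4$ makes the last term $O(n^{-q})$ for a suitable $\delta'$. Since $\eta_1$ is at most a constant multiple of $Y_1$, (ii) follows.

If $\lambda\le1$, then $\eta_1$ has an exponential moment by A2. Chernoff's bound gives $\mathbb P(Q>n)\le C_Ke^{-cn}$, and (iii) follows. □

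4.4. *The effect of one outlier.* We bound excursions from below by following a single large jump. This is a classical device; see, for instance, [8], Lemma 17, for a storage process. Here the jump of the iterate builds up over many steps. Set

$$\mathfrak m(y)=\mathbb E[\|\zeta\|^b\wedge y].$$

PROPOSITION 14. *Let $\lambda>1$ and let $K$ be compact. There is $z_0$ such that, for $x\in K$, on the event $\{z:=\|\zeta_1\|\ge z_0\}$,*

$$\mathbb E_x\Big[\sum_{n<\tau_K}\mathbb 1_{\|\theta_n\|>cz^b}\ \Big|\ \zeta_1\Big]\ge\frac{cz^b}{\mathfrak m(z^b)}.$$

PROOF. We condition on $\zeta_1$ and take $z$ large, depending on $K$. Define three times:

- $n_0$ is the largest integer with $\lambda^{n_0}\le z^b$;
- $n_1$ is the largest integer with $\beta_1^{n_1}z\ge z^{4b/3}$;
- $n_2$ is the smallest multiple of $W$ with $\rho^{n_2}z\le1$.

By (8) and the choice of $\rho$,

$$\beta_1^{n_0}z\asymp z^{2b},\qquad\gamma^{n_0}z\asymp z^b,\qquad\rho^{n_1}z\asymp z^{5b/3}.$$

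In particular $W\le n_0\le n_1\le n_2\le C\log z$. By A2, the event

$$\Omega_z=\{Z_k\le z^{b/2}\text{ for }2\le k\le n_2\}$$

has probability at least $1/2$. We work on this event.

*The outward phase.* Since $r\ge2$, we have $N_j\le z^{b/2}$ for all $j\le n_2/W$. So (18) gives $\sum_{n\le n_2}U_n\le Cz^b$, and therefore $\|g_k\|\le Cz^b$ for $2\le k\le n_2$.

On the other hand, $\|g_1\|\le2z$, and $|g_{1,i}|\ge cz$ for some $i$. Suppose that $g_{1,i}>0$; the other sign is treated in the same way. For $1\le n\le n_1$,

$$m_{n,i}\ge c\beta_1^nz-Cz^b\ge\tfrac c2\beta_1^nz,\qquad w_{n,i}\le C(\gamma^nz+z^b).$$

Thus $X_n\notin K$ at these times, and $\theta_{n,i}$ decreases at each of them. Moreover $u_{n_0,i}\ge cz^{2b}/z^b$. It follows that $\|\theta_{n_1}\|\ge3c_2z^b$ for some $c_2>0$.

*The end of the disturbance.* For $n_1<n\le n_2$, we have $H_n\le C(\rho^nz+z^{b/2})\le Cz^{5b/3}$. By (15), $U_n\le Cz^{5b/6}$. There are $O(\log z)$ such steps, so

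$$\|\theta_n\|\ge2c_2z^b,\qquad n_1\le n\le n_2 .$$

At time $n_2$, (12) gives

$$h(X_{n_2})\le1+D_{n_2}+2L\alpha U_{n_2}\le Cz^{b/2}.$$

*The slow return.* Restart the chain at time $n_2$, with fresh block variables $Y_j'$. Let $n_3=\lfloor\delta z^b/\mathfrak m(z^b)\rfloor$. By (18), there is $c_3\in(0,1)$ such that the iterate moves by less than $c_2z^b$ during the next $n_3$ steps, provided that $\sum_{j\le n_3}(1+Y_j')\le c_3z^b$.

For $y\ge1$, we have $\mathbb E[(1+Y_1)\wedge y]\le1+\mathbb EN_1+W\mathfrak m(y)\le C\mathfrak m(y)$. Markov's inequality gives

$$\mathbb P\Big(\sum_{j\le n_3}(1+Y_j')>c_3z^b\Big)\le\frac{n_3\,\mathbb E[(1+Y_1)\wedge z^b]}{c_3z^b}\le C\delta .$$

Choose $\delta$ with $C\delta\le1/2$. With conditional probability at least $1/4$, we then have $\tau_K>n_2+n_3$ and $\|\theta_n\|>c_2z^b$ at the $n_3+1$ times $n_2,\dots,n_2+n_3$. □

4.5. *Proofs of the theorems.* By Lemma 7, R1–R3 apply with the set $\mathcal C$ of Proposition 13. We write $\tau=\tau_{\mathcal C}$.

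PROOF OF THEOREM 2. Proposition 13(iii), R1 and R3 give existence, uniqueness and the geometric rate. Equality in (3) gives

$$\pi(e^{\delta\|\theta\|/2})\le\sup_{x\in\mathcal C}\mathbb E_x[\Xi e^{\delta\Xi/2}]<\infty .\qquad\square$$

PROOF OF THEOREM 1. Write $J=\|\zeta\|^b$ and $\bar F(y)=\mathbb P(J>y)$. Given $q>0$, we may choose $r$ with $\kappa_0r>q\vee2$. Then

$$\mathbb P(Y_1>y)\le W\bar F\big(y/(W+1)\big)+Cy^{-q},\qquad y\ge1.\tag{21}$$

(i) If $\mathbb EJ<\infty$, apply Proposition 13(i) and R1.

Conversely, let $\pi$ be an invariant probability, and fix a compact set $K$ with $\pi(K)>0$. By (3) and Proposition 14, for all large $y$,

$$\pi(\|\theta\|>y)\ge c\,\mathbb E\Big[\frac{J}{\mathfrak m(J)}\mathbb 1_{J>Cy}\Big].\tag{22}$$

The expectation is thus finite, and we can choose $y_1$ with $\mathbb E[J\,\mathfrak m(J)^{-1}\mathbb 1_{J>y_1}]\le1/2$. We conclude by a truncated-mean test as in [7]. Both $\mathfrak m(y)$ and $y/\mathfrak m(y)$ are nondecreasing, so $J\wedge y\le\mathfrak m(y)J/\mathfrak m(J)$. Hence $\mathfrak m(y)\le y_1+\mathfrak m(y)/2$ for all $y$, and $\mathbb EJ\le2y_1$.

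(ii) Since $\mathfrak m\le\mathbb EJ<\infty$, (22) becomes

$$\pi(\|\theta\|>y)\ge c\,\mathbb E[J\mathbb 1_{J>Cy}].\tag{23}$$

Integrating against $y^{s-1}dy$ shows that $\pi(\|\theta\|^s)<\infty$ implies $\mathbb EJ^{1+s}<\infty$.

Conversely, assume $\mathbb EJ^{1+s}<\infty$ and take $q>1+s$. By (21) and Proposition 13(ii), $\mathbb E_x[\Xi^{1+s}]$ is bounded on compact sets. For $0\le t\le s$,

$$\sum_{n<\tau}(n+1)^{s-t}(1+\|\theta_n\|)^t\le\Xi^{1+s}.$$

So R2 gives (5). The case $t=s$ and equality in (3) give $\pi(\|\theta\|^s)<\infty$.

(iii) The function $\bar F$ is regularly varying with index $-\chi$, where $\chi=\kappa/b>1$. Take $q>\chi$. By (21) and Proposition 13(ii), for $y\ge1$,

$$\mathbb P(Y_1>y)\le C\bar F(y),\qquad\sup_{x\in K}\mathbb P_x(\Xi>y)\le C_K\bar F(y).\tag{24}$$

Equality in (3) and Karamata's theorem yield

$$\pi(\|\theta\|>y)\le\sup_{x\in\mathcal C}\mathbb E_x[\Xi\mathbb 1_{\Xi>y}]\le Cy\bar F(y).$$

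Together with (23), this proves (6). In the same way, for $n\ge1$,

$$\mathbb P_\pi(\tau>n)=\int_{\mathcal C}\pi(dx)\sum_{k\ge0}\mathbb P_x(\tau>n+k)\le Cn\bar F(n).\tag{25}$$

*Upper bound in* (7). Fix $p$ with $1\vee(\chi-1)<p<\chi$, and let $G(x)=\mathbb E_x[\sum_{n<\tau}(n+1)^{p-1}]$. By (24), $G$ is bounded on compact sets. Also $PG\le G+\sup_{\mathcal C}G$. The total variation distance in (4) is nonincreasing in $n$, so

$$\|P^n(x,\cdot)-P^n(x',\cdot)\|_{\rm TV}\le Cn^{-p}\{G(x)+G(x')\}.$$

Integrating against $P(x,dx')$ gives $\|P^n(x,\cdot)-P^{n+1}(x,\cdot)\|_{\rm TV}\le C_xn^{-p}$. Hence, for $x'\in\mathcal C$ and $1\le k\le n/2$,

$$\|P^n(x,\cdot)-P^{n-k}(x',\cdot)\|_{\rm TV}\le C_x\,k\,n^{-p}.$$

Now write $\pi=\pi P^n$ and apply the strong Markov property at $\tau$:

$$\|P^n(x,\cdot)-\pi\|_{\rm TV}\le2\,\mathbb P_\pi(\tau>n/2)+C_xn^{-p}\,\mathbb E_\pi[\tau\wedge n].$$

By (25), the first term is $O(n\bar F(n))$ and the second is at most $n^{-p+(2-\chi)^++o(1)}$. Our choice of $p$ gives $-p+(2-\chi)^+<1-\chi$, so the second term is $o(n\bar F(n))$.

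*Lower bound in* (7). By (18),

$$\|\theta_n\|\le C_x+C_2\sum_{j=1}^n(1+Y_j).$$

Let $B\ge2C_2(2+\mathbb EY_1)$ and $t=B/(2C_2)$. For large $n$, the event $\{\|\theta_n\|>Bn\}$ implies $\sum_{j\le n}Y_j>(\mathbb EY_1+t)n$. Lemma 12 gives

$$\mathbb P_x(\|\theta_n\|>Bn)\le n\,\mathbb P(Y_1>\delta tn)+O(n^{-q}),$$

with $\delta$ independent of $B$. From (6), (24) and regular variation, we deduce

$$\limsup_{n\to\infty}\frac{\mathbb P_x(\|\theta_n\|>Bn)}{n\bar F(n)}\le CB^{-\chi},\qquad\liminf_{n\to\infty}\frac{\pi(\|\theta\|>Bn)}{n\bar F(n)}\ge cB^{1-\chi},$$

with $c$ and $C$ independent of $B$. For $B$ large, the second bound exceeds the first. The set $\{\|\theta\|>Bn\}$ then separates $P^n(x,\cdot)$ from $\pi$ by a positive multiple of $n\bar F(n)$, which completes the proof. □
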